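\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Modes}{\mathcal{S}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
\textbf{\large The end of the cascade in Navier-Stokes turbulence:\\
estimates from one wavenumber, up to the critical dimension four}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gibbon's hierarchy bounds time averages of the higher derivatives of Leray solutions by $Re^3$ in dimensions $D=1,2,3$. Its exponents are proportional to $4-D$, so it says nothing at $D=4$. We first prove a stronger estimate: the fraction of time that a solution spends beyond a given wavenumber is controlled by its mean spectrum near \emph{any one} lower wavenumber. In three dimensions this implies the hierarchy, and it also gives bounds that are independent of the amplitude and time dependence of a large-scale force. We then derive a form of the hierarchy that is uniform in $D$, where $D$ may be the non-integer dimension of a set of Fourier modes. For the four-dimensional Navier-Stokes equations it reads $\av{\ln_+^3\|\nabla^nu\|_{2m}}\le c\,Re^3$ at large $Re$. The same law holds in three dimensions with dissipation $(-\Delta)^{5/6}$, and it is attained by the critical Burgers equation.
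\end{abstract}

\section{Introduction}

The finest structures in a turbulent flow occupy a small part of the domain, and they come and go in bursts \cite{BT,Frisch}. An estimate of where the cascade ends should therefore say both how small the scales can become and how often they do so. For Leray's weak solutions \cite{Leray}, such information goes back to Foias, Guillop\'e and Temam \cite{FGT} and Duff \cite{Duff}. Gibbon \cite{G19,G20} arranged it into a hierarchy of time averages, valid for $D=2,3$ and, through Burgers' equation, for $D=1$. He asked whether it persists for non-integer $D$. The hierarchy has since been compared with the multifractal model \cite{GV} and extended to dissipation $(-\Delta)^s$ in three dimensions for $s>5/6$ \cite{BG,WWWZ}. Space-time and trace estimates of the same scaling are given in \cite{VY,Yang}, and a related bound on a dissipation wavenumber is given in \cite{CS}.

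The proofs of the hierarchy feed the \emph{total} dissipation into a ladder of inequalities for Sobolev norms. They break down when the dissipation norm becomes scale invariant, which happens at $D=4$, and at $s=5/6$ when $D=3$. We know of no earlier time-averaged bound on the higher norms at these endpoints.

Here we replace the ladder by an estimate of the energy that a cascade must spend on its way to small scales. Some of the tools are familiar. The bound on the flux is of the type found in \cite{SF,CCFS}. Recursions between the tails of energy and dissipation were used by Barbato, Morandin and Romito \cite{BMR}. Flux estimates on short time windows were used for regularity criteria by Luo \cite{Luo}. The new step is an iteration that chooses a sequence of wavenumbers and discards a small set of times at each. Section 2 describes the outcome in three dimensions, Section 3 contains the theorems, and the proofs are in the Appendix.

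\section{Cascades and the spectrum at one wavenumber in three dimensions}

We use units in which the viscosity is $1$ and the periodic box has side $2\pi$. The measure on the box is normalized, so that $\|u\|_2^2=\sum_k|\hat u_k|^2$. All fields have zero mean, and $u_{>\lambda}$ is the part of $u$ with $|k|>\lambda$. For $T>2$ put
\[
\av{g}_T=\frac1T\int_0^Tg\,dt,\qquad \av{g}'_T=\frac1T\int_2^Tg\,dt,\qquad Re^2=\av{\|u\|_2^2}_T ,
\]
and let $P_T\{\cdot\}$ be $T^{-1}$ times the measure of the set of $t\in[2,T]$ at which a condition holds. Omitting two units of time removes the initial layer of rough data.

Let $F_{n,m}=\|\nabla^nu\|_{2m}$. For a steady force of fixed smooth shape, long times and large $Re$, Theorem 1 of \cite{G20} states that, for $n\ge1$ and $1\le m\le\infty$,
\begin{equation}\label{gib}
\av{F_{n,m}^{(4-D)\alpha}}_T\le c_{n,m,D}\,Re^3,\qquad \alpha^{-1}=n+1-\frac D{2m},\qquad D=1,2,3 .
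\end{equation}
The case $n=m=1$ is the Doering-Foias bound on the dissipation \cite{DF}, which is the input to all the others. We leave this case aside. The quantity $F_{n,m}^\alpha$ scales as a wavenumber, so we define
\begin{equation}\label{Kdef}
K(t)=\max\left\{1,\ (F_{n,m}(t)/C_0)^{\alpha}\right\}\in[1,\infty],
\end{equation}
where $C_0$ is a constant fixed in Lemma \ref{end}. For $D=3$, inequality (\ref{gib}) says that the mean of $K$ is at most $c\,Re^3$.

Let $\E_\lambda$ be the dissipation rate near the wavenumber $\lambda$. It is defined in (\ref{Edef}) as a weighted sum whose weight peaks at $|k|=\lambda$ and decays as a power on each side. The three-dimensional case of Theorem \ref{one} is
\begin{equation}\label{3d}
P_T\{K>\Lambda\}\le C\,\frac{\lambda^{-1/3}\av{\E_\lambda}_T}{\Lambda^{2/3}}\qquad\text{for \emph{every} }1\le\lambda\le\Lambda/8 .
\end{equation}
Taking $\lambda=\Lambda/8$ and integrating over $\Lambda$ recovers (\ref{gib}), because $\int\E_\lambda\,d\lambda/\lambda$ is bounded by the total dissipation and a forcing term. The other choices of $\lambda$ carry information that (\ref{gib}) does not.

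Firstly, think of $\av{\E_\lambda}_T/\lambda^3$ as a smoothed energy spectrum. If a flow reaches beyond $\Lambda$ for a fraction $p$ of the time, then (\ref{3d}) forces this spectrum to be at least $c\,p\,\Lambda^{2/3}\lambda^{-8/3}$ at \emph{all} $\lambda\le\Lambda/8$. A deficit at one wavenumber therefore limits all the scales below it. The exponent $8/3$ is the one met in \cite{SF,DG}.

Secondly, suppose that the force has no modes above some $k_f\ge1$. Then $\E_{k_f}\le k_f^2\|u\|_2^2$, and (\ref{3d}) gives $P_T\{K>\Lambda\}\le Ck_f^{5/3}Re^2\Lambda^{-2/3}$ for $\Lambda\ge8k_f$. Integrating,
\begin{equation}\label{enonly}
\av{K^p}'_T\le C_p\left(k_f+k_f^{5/2}Re^3\right)^p,\qquad 0<p<\tfrac23 .
\end{equation}
This holds whatever the amplitude and time dependence of the force. The argument of \cite{DF}, on which (\ref{gib}) rests, is not available in that generality. Thus the mean energy alone sets the limiting scale $Re^{-3}$.

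\section{Estimates in $D$ dimensions, including $D=4$}

To let $D$ vary continuously we use Fourier decimation \cite{FPPR,LBBMT}. Let $\Modes=-\Modes$ be any subset of $\mathbb Z^d\setminus\{0\}$ such that, for some $A\ge1$,
\begin{equation}\label{count}
\#\{k\in\Modes:|k|\le r\}\le A\,r^D\qquad(r\ge1).
\end{equation}
Let $P_\Modes$ be the projection onto these modes, and consider
\begin{equation}\label{eq}
\partial_tu+P_\Modes B(u)+(-\Delta)^su=f,\qquad 1\le D\le5,\qquad\tfrac12\le s\le1 .
\end{equation}
For $d\ge2$, $B(u)$ is the divergence-free part of $\operatorname{div}(u\otimes u)$, and $u$ and $f$ are divergence-free. For $d=1$, $B(u)=\frac12\partial_xu^2$. Both $u$ and $f\in L^1_{loc}L^2$ are real and have their spectrum in $\Modes$. The choice $\Modes=\mathbb Z^d\setminus\{0\}$, $D=d$, $s=1$ gives the ordinary Navier-Stokes and Burgers equations.

Write $H=\sum_k|k|^{2s}|\hat u_k|^2$. A \emph{Leray solution} is a weakly continuous distributional solution in $L^\infty_{loc}L^2\cap L^2_{loc}H^s$ that satisfies
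\begin{equation}\label{ei}
\tfrac12\|u(t)\|_2^2+\int_{t_0}^tH\le\tfrac12\|u(t_0)\|_2^2+\int_{t_0}^t(f,u)\qquad(t>t_0)
\end{equation}
for all $t_0$ outside a null set $\N$, with $0\notin\N$. The Galerkin method provides one for all $L^2$ data.

The exponents are
\[
\kappa=6s-2-D,\qquad \alpha^{-1}=n+2s-1-\frac D{2m},\qquad \vartheta=n+\frac D2\Big(1-\frac1m\Big)-s .
\]
For $s=1$ we have $\kappa=4-D$, and $\alpha$ is as in (\ref{gib}). We take an integer $n\ge0$ and $1\le m\le\infty$ such that
\begin{equation}\label{adm}
\vartheta\ge\delta\quad\text{and}\quad\alpha^{-1}\ge\delta\qquad\text{for some }\delta\in(0,\tfrac12].
\end{equation}
When $s=1$ and $D\le4$ this allows every $n\ge1$ and $m\ge1$ except $n=m=1$. When $s=1$ and $D=3$ it also allows $n=0$, $m>3$. With $\Gamma_\lambda=\operatorname{ess\,sup}_t\|\nabla^{n+4}f_{>\lambda}\|_2$, define
\begin{equation}\label{Edef}
\E_\lambda=\sum_k\min\left\{\Big(\frac{|k|}\lambda\Big)^{\delta},\Big(\frac\lambda{|k|}\Big)^{2s}\right\}|k|^{2s}|\hat u_k|^2+\lambda^{-\delta}\Gamma_\lambda,
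\qquad
\Phi(a,b)=\int_a^bk^{\kappa/3}\,\frac{dk}k .
\end{equation}
The constants $C_0$ and $C$ below depend only on $n$, $\delta$ and $A$. In particular they are \emph{uniform in $D$ and $s$}.

\begin{theorem}\label{one}
Under (\ref{count}) and (\ref{adm}), every Leray solution of (\ref{eq}) satisfies
\begin{equation}\label{main}
P_T\{K>\Lambda\}\le C\,\frac{\lambda^{-\kappa/3}\av{\E_\lambda}_T}{\Phi(\lambda,\Lambda)^2}\qquad\text{for all }1\le\lambda<\Lambda<\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{two}
Under the same hypotheses, with $\R^3=\av H_T+\Gamma_1$,
\begin{equation}\label{hier}
\av{\Phi(1,K)^3}'_T\le C\,\R^3 .
\end{equation}
If $f=Gr\,\phi(x)$ with $\phi$ smooth and $\|\phi\|_2=1$, then $\R^3\le c_{\phi,n}(Re^3+Re)+O(T^{-1})$.
\end{theorem}

The content of (\ref{hier}) depends on the sign of $\kappa$.
\begin{enumerate}
\item When $\kappa>0$ we have $K^{\kappa/3}=1+\frac\kappa3\Phi(1,K)$. Minkowski's inequality then gives, for $s=1$ and every \emph{real} $D\in[1,4)$,
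\begin{equation}\label{sub}
\av{(F_{n,m}/C_0)^{(4-D)\alpha}}'_T\le\big(1+C(4-D)\R\big)^3 .
\end{equation}
This contains (\ref{gib}) and extends it to non-integer $D$. It also gains a factor $(4-D)^3$ in front of $Re^3$.

\item When $\kappa=0$ we have $\Phi(1,K)=\ln K$, so that
\begin{equation}\label{crit}
\av{\ln_+^3(F_{n,m}/C_0)}'_T\le C\,\R^3 .
\end{equation}
This covers the ordinary Navier-Stokes equations in four dimensions, and the endpoint $D=3$, $s=5/6$ left out of \cite{BG,WWWZ}. For a steady force and large $Re$, the cascade ends by the wavenumber $\exp(cRe)$ at most times.

\item When $\kappa<0$ we have $\Phi(1,\infty)=3/|\kappa|$, so that $P_T\{F_{n,m}=\infty\}\le C|\kappa|^3\R^3$. Some control therefore survives beyond the endpoint, as long as $|\kappa|\R$ is small.
\end{enumerate}

The cube in (\ref{crit}) has a simple heuristic explanation. When $\kappa=0$, an octave with local Reynolds number $R$ dissipates at the rate $R^2$ and can carry a flux of at most $R^3$. A flux $\Pi$ therefore loses at least $\Pi^{2/3}$ in each octave, and it is exhausted after about $\Pi^{1/3}$ octaves. The proof must show that bursts in time cannot evade this count. The count is exact for the one-dimensional member of the family $\kappa=0$.

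\begin{proposition}\label{sharp}
Let $d=D=1$, $s=\frac12$, $\Modes=\mathbb Z\setminus\{0\}$ and $f=G\sin x$. For each $G>0$ there is a steady Leray solution of (\ref{eq}) such that, as $G\to\infty$, $Re\sim\sqrt{2G}$ and
\[
c\,Re\le\ln F_{n,m}\le C\,Re\qquad(n\ge1,\ 1\le m\le\infty).
\]
Hence, for the family (\ref{eq}), the power of the logarithm in (\ref{crit}) cannot be raised and the power of $Re$ cannot be lowered.
\end{proposition}

Sharp power-law bounds for Burgers' equation with $s>\frac12$ are due to Boritchev \cite{Bor}. We do not know whether four-dimensional Navier-Stokes flows attain (\ref{crit}).

Two limitations should be stated. In three dimensions the gain over (\ref{gib}) lies in (\ref{3d}) and (\ref{enonly}); the exponent $\alpha$ itself is not increased, and nothing is claimed about regularity. Also, a non-integer $D$ here describes a thin set of modes, not a fractal region of physical space.

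\appendix
\section{Appendix: proofs}

Put $\rho_\lambda=\lambda^{-\kappa/3}\E_\lambda$, and assume that $\Gamma_\lambda<\infty$, since otherwise there is nothing to prove. We use the relations
\[
\beta:=\frac{D+2}3=2s-\frac\kappa3\ge1,\qquad
\gamma:=1+\frac D2-2s=s-\frac\kappa2=\frac\beta2-\frac\kappa3\ge-\frac12,
\]
together with $\alpha^{-1}=\vartheta+\kappa/2$ and $\kappa\le3$.

\subsection{The energy above a wavenumber}

For $\lambda\ge1$ let $\mu_k=\min\{1,(|k|/\lambda-1)_+\}$, and define
\[
a_\lambda^2=\sum_k\mu_k^2|\hat u_k|^2,\qquad H_\lambda=\sum_k\mu_k^2|k|^{2s}|\hat u_k|^2,\qquad g_\lambda=\sum_{|k|<2\lambda}|k||\hat u_k| ,
\]
\[
h_\lambda=10\,g_\lambda\|u_{>\lambda/2}\|_2+\|f_{>\lambda}\|_2 .
\]
Note that $a_\lambda$ is non-increasing in $\lambda$. It bounds the $L^2$ norm of the part of $u$ with $|k|\ge2\lambda$.

\begin{lemma}\label{flux}
For $t_0\notin\N$ and $t>t_0$,
\begin{equation}\label{hp}
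\tfrac12a_\lambda(t)^2+\int_{t_0}^tH_\lambda\le\tfrac12a_\lambda(t_0)^2+\int_{t_0}^th_\lambda a_\lambda .
\end{equation}
If also $t\notin\N$, then
\begin{equation}\label{duh}
a_\lambda(t)\le e^{-\lambda^{2s}(t-t_0)}a_\lambda(t_0)+\int_{t_0}^th_\lambda .
\end{equation}
\end{lemma}

\noindent\textit{Proof.} The field $v$ with $\hat v_k=(1-\mu_k^2)\hat u_k$ has finitely many modes, each absolutely continuous in time. Hence $\frac12\sum(1-\mu_k^2)|\hat u_k|^2$ obeys an exact balance. Subtracting it from (\ref{ei}) gives (\ref{hp}) with $(B(u),v)+(f,u-v)$ in place of $h_\lambda a_\lambda$. The force term is at most $\|f_{>\lambda}\|_2a_\lambda$. For the other term,
\[
(B(u),v)=\sum_{k+p+q=0}(1-\mu_k^2)T_k,\qquad
T_k=-\tfrac i2\big[(k\cdot\hat u_p)(\hat u_q\cdot\hat u_k)+(k\cdot\hat u_q)(\hat u_p\cdot\hat u_k)\big],
\]
with $T_k=-\frac i2k\,\hat u_k\hat u_p\hat u_q$ when $d=1$. The sum converges absolutely, because $k$ ranges over a finite set and $u\in L^2$.

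Define $T_p$ and $T_q$ by permuting the triad. Then $|T_k|\le|k||\hat u_k||\hat u_p||\hat u_q|$. Also $T_k+T_p+T_q=0$; for $d\ge2$ this follows from $(k+q)\cdot\hat u_p=0$ and its permutations. Symmetrizing the sum therefore gives $(B(u),v)=\frac13\sum J$, where
\[
J=-\mu_k^2T_k-\mu_p^2T_p-\mu_q^2T_q=(\mu_k^2-\mu_q^2)T_q+(\mu_k^2-\mu_p^2)T_p .
\]
At the cost of a factor $6$ we may assume that $|p|\le|q|\le|k|$. Then $J=0$ unless $|p|<2\lambda$ and $|k|>\lambda$, and in that case $|q|\ge|k|/2>\lambda/2$. The difference $\mu_k^2-\mu_q^2$ is at most $2\mu_k|p|/\lambda$, and it vanishes if $|q|\ge2\lambda$. Also $\mu_k^2-\mu_p^2\le\mu_k$. Hence $|J|\le5\mu_k|p||\hat u_k||\hat u_p||\hat u_q|$. The Cauchy-Schwarz inequality gives $|(B(u),v)|\le10g_\lambda\|u_{>\lambda/2}\|_2a_\lambda$, which proves (\ref{hp}).

Since $H_\lambda\ge\lambda^{2s}a_\lambda^2$, the function $\frac12a_\lambda^2+\int_0^t(\lambda^{2s}a_\lambda^2-h_\lambda a_\lambda)$ is non-increasing off $\N$. Put $z=e^{2\lambda^{2s}t}a_\lambda^2$ and $\tilde h=e^{\lambda^{2s}t}h_\lambda$. Stieltjes integration by parts gives $z(t)\le Z(t):=z(t_0)+2\int_{t_0}^t\tilde h\sqrt z$ off $\N$. Then $Z'\le2\tilde h\sqrt Z$, so $\sqrt{z(t)}\le\sqrt{z(t_0)}+\int_{t_0}^t\tilde h$. This implies (\ref{duh}).\qed

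Next we bound these quantities by $\E_\lambda$. By (\ref{count}) and $D-\delta\ge\frac12$ we have $\sum_{k\in\Modes,\,|k|<2\lambda}|k|^{-\delta}\le C\lambda^{D-\delta}$. The Cauchy-Schwarz inequality and (\ref{Edef}) then give
\begin{equation}\label{gb}
g_\lambda\le C\lambda^{1+D/2-s}\E_\lambda^{1/2},\qquad\|u_{>\lambda/2}\|_2\le C\lambda^{-s}\E_\lambda^{1/2}.
\end{equation}
Moreover $\|f_{>\lambda}\|_2\le\lambda^{-n-4}\Gamma_\lambda\le\lambda^\gamma\E_\lambda$ for almost every $t$. Consequently
\begin{equation}\label{hb}
a_\lambda^2\le\lambda^{-\beta}\rho_\lambda,\qquad h_\lambda\le C\lambda^\gamma\E_\lambda=C\lambda^{\beta/2}\rho_\lambda .
\end{equation}
We shall also need
\begin{equation}\label{env}
\int_\lambda^\infty\E_\xi\,\frac{d\xi}\xi\le C_2\,(\E_\lambda+H_\lambda).
\end{equation}
To see this, integrate the weight in (\ref{Edef}) mode by mode. For $|k|\le2\lambda$ the integral is at most $\delta^{-1}(|k|/\lambda)^\delta$, which is at most $C$ times the weight in $\E_\lambda$. For $|k|>2\lambda$ it is at most $\delta^{-1}+1$, and there $\mu_k=1$. The forcing term contributes at most $\delta^{-1}\lambda^{-\delta}\Gamma_\lambda$, because $\Gamma_\xi$ is non-increasing.

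\subsection{Two estimates on time windows}

The first estimate limits the dissipation above $\lambda$ during one turnover time.

\begin{lemma}\label{win}
Let $V>0$, $\tau=\lambda^{-\beta}/V$ and $t\ge2\tau$. Suppose that $\bar\rho:=\frac1{2\tau}\int_{t-2\tau}^t\rho_\lambda\le V^2$. Then, with a constant $C_1\ge1$,
\[
a_\lambda\le C_1\lambda^{-\beta/2}\bar\rho^{\,1/2}\quad\text{on }[t-\tau,t]\setminus\N,
\qquad
\int_{t-\tau}^tH_\lambda\le C_1V\int_{t-2\tau}^t\rho_\lambda .
\]
\end{lemma}

\noindent\textit{Proof.} Choose $t_0\in(t-2\tau,t-\tau)\setminus\N$ with $\rho_\lambda(t_0)\le2\bar\rho$. By (\ref{hb}), $a_\lambda(t_0)^2\le2\lambda^{-\beta}\bar\rho$ and
\[
\int_{t_0}^th_\lambda\le C\lambda^{\beta/2}\tau\bar\rho=C\lambda^{-\beta/2}\bar\rho/V\le C\lambda^{-\beta/2}\bar\rho^{\,1/2}.
\]
So (\ref{duh}) gives the first bound on all of $[t_0,t]\setminus\N$. In particular $a_\lambda\le C\lambda^{-\beta/2}V$ there. Now (\ref{hp}) gives $\int_{t_0}^tH_\lambda\le\lambda^{-\beta}\bar\rho+CV\tau\bar\rho$, and $\lambda^{-\beta}=V\tau$.\qed

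The second estimate shows that the cascade ends once the local Reynolds number is small. It is proved directly for weak solutions.

\begin{lemma}\label{end}
There are constants $\eta\in(0,1]$ and $C_0$ with the following property. Let $\tau=\lambda^{-2s}$, $t\ge2\tau$ and $t\notin\N$. If
\[
\frac1{2\tau}\int_{t-2\tau}^t\rho_\lambda\le\eta^2\lambda^{2\kappa/3}\qquad\text{and}\qquad\rho_\lambda(t)\le\lambda^{2\kappa/3},
\]
then $F_{n,m}(t)\le C_0\lambda^{1/\alpha}$.
\end{lemma}

\noindent\textit{Proof.} Write times as $t+\tau\theta$ with $-2\le\theta\le0$, always omitting those in $\N$. Put
\[
\sigma=n+4,\qquad y_i=\lambda^\gamma a_{4^i\lambda},\qquad b=(\lambda^{-\kappa}\E_\lambda)^{1/2}.
\]
The first hypothesis gives $\int_{-2}^0b^2d\theta\le2\eta^2$ and $\Gamma_\lambda\le\eta^2\lambda^{\kappa+\delta}$. Lemma \ref{win} with $V=\lambda^{\kappa/3}$ gives $y_i\le y_0\le C_1\eta$ on $[-1,0]$.

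Let $i\ge1$. Split $g_{4^i\lambda}$ into $g_\lambda$ and the shells $2\cdot4^l\lambda\le|k|<2\cdot4^{l+1}\lambda$ with $0\le l<i$. By (\ref{count}), (\ref{gb}) and $1+D/2\le7/2$,
\[
g_{4^i\lambda}\le C\lambda^{2s}\Big(b+\sum_{l<i}4^{7l/2}y_l\Big).
\]
We also have $\|u_{>4^i\lambda/2}\|_2\le\lambda^{-\gamma}y_{i-1}$ and
\[
\lambda^{\gamma-2s}\|f_{>4^i\lambda}\|_2\le\eta^2\lambda^{\delta-\gamma-\sigma}4^{-\sigma i}\le\eta^24^{-\sigma i}.
\]
Since $2s\ge1$, inequality (\ref{duh}) at the wavenumber $4^i\lambda$ gives, for $\theta'<\theta$,
\begin{equation}\label{tri}
y_i(\theta)\le e^{-4^i(\theta-\theta')}y_{i-1}(\theta')+\int_{\theta'}^\theta\Big[C\Big(b+\sum_{l<i}4^{7l/2}y_l\Big)y_{i-1}+\eta^24^{-\sigma i}\Big].
\end{equation}
Only indices below $i$ appear on the right.

Fix $i_0\ge0$ such that $\exp(-2^{i-1})\le\frac134^{-\sigma}$ for $i>i_0$, and let $M=C_14^{\sigma i_0}$. We claim that, for small $\eta$,
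\begin{equation}\label{dec}
y_i\le M\eta\,4^{-\sigma i}\qquad\text{on }[-2^{-i},0].
\end{equation}
This is already known for $i\le i_0$. Let $i>i_0$ and suppose that it holds for smaller indices. Take $\theta'\in(-2^{1-i},-\frac322^{-i})$ in (\ref{tri}). For $\theta\ge-2^{-i}$ the exponential is at most $\exp(-2^{i-1})$. Also $\int_{-1}^0b\le\sqrt2\,\eta$, and the sum over $l$ is at most $2M\eta$ because $\sigma\ge4$. Hence
\[
y_i\le M\eta\,4^{-\sigma i}\left(\tfrac13+C4^\sigma M\eta+\eta\right).
\]
We fix $\eta$ so that the bracket is at most $1$, and (\ref{dec}) follows by induction.

It remains to sum over shells at time $t$. If $w$ has its spectrum in $\Modes\cap\{|k|\le r\}$, then (\ref{count}) and interpolation between $L^2$ and $L^\infty$ give $\|\nabla^nw\|_{2m}\le A^{1/2}r^{\vartheta+s}\|w\|_2$. The part of $u(t)$ in a dyadic shell of radius $r\le2\lambda$ has $L^2$ norm at most $Cr^{-s}(\lambda/r)^{\delta/2}\lambda^{\kappa/2}$, by the second hypothesis. The part in $2\cdot4^i\lambda\le|k|<8\cdot4^i\lambda$ is bounded by (\ref{dec}). Therefore
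\[
F_{n,m}(t)\le C\lambda^{\kappa/2}\sum_{r}r^\vartheta(\lambda/r)^{\delta/2}+C\lambda^{\vartheta+s-\gamma}\sum_{i\ge0}4^{(\vartheta+s-\sigma)i}\le C_0\lambda^{\vartheta+\kappa/2}.
\]
The two series converge because $\vartheta\ge\delta$ and $\vartheta+s\le n+\frac52$.\qed

\subsection{Proof of Theorem \ref{one}}

Set $C_3=C_2(1+8C_1)$ and $\epsilon=\min\{1/16,\,1/(32C_3)\}$. Put
\[
Y=\Phi(\lambda,\Lambda),\qquad Y_j=2^{-j}Y,\qquad V_j=\epsilon Y_j .
\]
We construct wavenumbers $\lambda_j$ and compact sets of times $\G_j\subset W_j$, starting from $\lambda_0=\lambda$, $\G_0=[2,T]$ and $W_0=[0,T]$. Write
\[
\tau_j=\frac{\lambda_j^{-\beta}}{\max\{V_j,\lambda_j^{\kappa/3}\}},\qquad
r_j=\int_{W_j}\rho_{\lambda_j}\,dt,\qquad
\bar\rho_j(t)=\frac1{2\tau_j}\int_{t-2\tau_j}^t\rho_{\lambda_j}.
\]
At each stage the following will hold:
\[
\text{(i) }\Phi(\lambda_j,\Lambda)\ge Y_j;\qquad
\text{(ii) }[t-2\tau_j,t]\subset W_j\text{ for }t\in\G_j;\qquad
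\text{(iii) }r_j\le8^{-j}r_0 .
\]
They hold for $j=0$ because $\tau_0\le\lambda^{-2s}\le1$. By (ii) and Fubini's theorem,
\begin{equation}\label{fub}
\int_{\G_j}\bar\rho_j\,dt\le r_j .
\end{equation}
If $V_j<\lambda_j^{\kappa/3}$ we stop. Otherwise we take the following three steps.

\medskip\noindent\textit{Discarding the bursts.} Let
\[
\G_{j+1}=\{t\in\G_j:\bar\rho_j(t)\le V_j^2\},\qquad W_{j+1}=\bigcup_{t\in\G_{j+1}}[t-\tau_j,t]\subset W_j .
\]
By (\ref{fub}), the discarded set has measure $|\G_j\setminus\G_{j+1}|\le r_j/V_j^2$.

\medskip\noindent\textit{Bounding the dissipation that remains.} From each cell $[l\tau_j,(l+1)\tau_j]$ that meets $\G_{j+1}$, select the first and last points of $\G_{j+1}$ in it. The intervals $[t-\tau_j,t]$ attached to the selected points cover $W_{j+1}$. The doubled intervals $[t-2\tau_j,t]$ lie in $W_j$, and no time belongs to more than eight of them. Lemma \ref{win} with $V=V_j$ therefore gives $\int_{W_{j+1}}H_{\lambda_j}\le8C_1V_jr_j$. We also have $\E_{\lambda_j}=\lambda_j^{\kappa/3}\rho_{\lambda_j}\le V_j\rho_{\lambda_j}$. Hence (\ref{env}) yields
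\begin{equation}\label{pig}
\int_{\lambda_j}^\infty\Big(\int_{W_{j+1}}\rho_\xi\,dt\Big)\,\xi^{\kappa/3}\,\frac{d\xi}\xi\le C_3V_jr_j .
\end{equation}

\medskip\noindent\textit{Choosing the next wavenumber.} By (i), the wavenumbers $\xi$ with $Y_j/4\le\Phi(\lambda_j,\xi)\le Y_j/2$ form a subinterval of $[\lambda_j,\Lambda]$. Its measure with respect to $\xi^{\kappa/3}d\xi/\xi$ is $Y_j/4$. By (\ref{pig}) it contains a point $\lambda_{j+1}$ for which
\[
r_{j+1}\le4C_3V_jr_j/Y_j=4C_3\epsilon\,r_j\le r_j/8 .
\]
This gives (i) and (iii) at stage $j+1$. To check (ii), let $x=\lambda_{j+1}/\lambda_j$. Since $\kappa\le3$,
\[
x\ge\Phi(1,x)=\lambda_j^{-\kappa/3}\Phi(\lambda_j,\lambda_{j+1})\ge\frac{\lambda_j^{-\kappa/3}V_j}{4\epsilon}\ge4 .
\]
As $\beta\ge1$, it follows that $\tau_{j+1}\le\lambda_{j+1}^{-\beta}/V_{j+1}=2x^{-\beta}\tau_j\le\tau_j/2$. This gives (ii).

\medskip
Because $4^j\le\lambda_j\le\Lambda$, the construction stops at some stage $j_*$. There $V_{j_*}<\lambda_{j_*}^{\kappa/3}$ and $\tau_{j_*}=\lambda_{j_*}^{-2s}$. By (\ref{fub}) and Chebyshev's inequality, the hypotheses of Lemma \ref{end} at the wavenumber $\lambda_{j_*}$ hold on $\G_{j_*}$ outside a set of measure at most $2r_{j_*}/(\eta V_{j_*})^2$. Where they hold, $F_{n,m}\le C_0\lambda_{j_*}^{1/\alpha}$, and so $K\le\Lambda$. Adding up all the discarded sets,
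\[
\big|\{t\in[2,T]:K>\Lambda\}\big|\le\frac2{\eta^2}\sum_{j\le j_*}\frac{r_j}{V_j^2}\le\frac{2r_0}{(\eta\epsilon Y)^2}\sum_{j\ge0}\Big(\frac48\Big)^j=\frac{4r_0}{(\eta\epsilon Y)^2}.
\]
Since $r_0=T\av{\rho_\lambda}_T$, this is (\ref{main}).\qed

\subsection{Proof of Theorem \ref{two}}

For $0<y<\Phi(1,\infty)$ define $\Lambda(y)$ and $\lambda(y)$ by $\Phi(1,\Lambda)=y$ and $\Phi(1,\lambda)=y/2$. Then $\Phi(\lambda,\Lambda)=y/2$ and $dy=2\lambda^{\kappa/3}d\lambda/\lambda$. Theorem \ref{one} and (\ref{env}) give
\[
\av{\Phi(1,K)^3}'_T=\int_0^{\Phi(1,\infty)}3y^2P_T\{K>\Lambda(y)\}\,dy
\le C\int_1^\infty\av{\E_\lambda}_T\frac{d\lambda}\lambda\le C\big(\av H_T+\Gamma_1\big).
\]
The last assertion of the theorem is the argument of Doering and Foias \cite{DF}. Since $H\ge\|u\|_2^2$, inequality (\ref{ei}) keeps $\|u(t)\|_2$ bounded for all time. It also gives $\av H_T\le Gr\,Re+O(T^{-1})$. Testing (\ref{eq}) with $\phi$ and averaging gives
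\[
Gr\le\|\nabla\phi\|_\infty Re^2+\|\Delta\phi\|_2Re+O(T^{-1}).
\]
Together with $\Gamma_1\le Gr\|\nabla^{n+4}\phi\|_2$, these give the stated bound on $\R^3$.\qed

\subsection{Proof of Proposition \ref{sharp}}

For $\varepsilon>0$, the Galerkin method and elliptic regularity give a smooth mean-zero solution of
\[
uu_x+(-\partial_x^2)^{1/2}u-\varepsilon u_{xx}=G\sin x ,
\]
and it satisfies $H\le(f,u)$. Differentiate this equation and evaluate it at a maximum of $u_x$. Both dissipative terms are non-negative there, so we obtain the Oleinik bound $u_x\le\sqrt G$. Since $u_x$ has zero mean, $\|u_x\|_1\le2\sqrt G$. Hence
\begin{equation}\label{bv}
|\hat u_k|\le2\sqrt G/|k|,\qquad\|u\|_\infty\le4\pi\sqrt G .
\end{equation}
By Helly's theorem a subsequence converges as $\varepsilon\to0$. The limit is a steady Leray solution that obeys the same bounds.

Here $\kappa=0$, $\Gamma_1=0$ and $H\le CG^{3/2}$, and (\ref{adm}) holds with $\delta=\frac12$ for all $n\ge1$. Theorem \ref{two} therefore gives $\ln F_{n,m}\le C(1+\sqrt G)$. In particular $u$ is smooth, so that $H=(f,u)$.

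Now let $G\to\infty$. The functions $u/\sqrt G$ are bounded in $BV$. Any limit $U$ has zero mean and satisfies $\frac12(U^2)_x=\sin x$ and $U_x\le1$. Thus $U^2=2(c_0-\cos x)$ with $c_0\ge1$. Where $|U|>0$, the sign of $U$ can change only from positive to negative as $x$ increases. If $c_0>1$, periodicity would force $U$ to have one sign, which is impossible for a function of zero mean. So $c_0=1$, and the zero mean places the single jump in $(0,2\pi)$ at $x=\pi$:
\[
U=2\sin(x/2)\,\operatorname{sgn}(\pi-x),\qquad0<x<2\pi .
\]
For this function $\|U\|_2^2=2$ and $(\sin x,U)=8/(3\pi)$. Hence $Re\sim\sqrt{2G}$ and $H\sim\frac8{3\pi}G^{3/2}$.

On the other hand, (\ref{bv}) gives, for every $N\ge1$,
\[
H=\sum_k|k||\hat u_k|^2\le8G(1+\ln N)+N^{-1}\|u_x\|_2^2 .
\]
Choosing $N=1+\|u_x\|_2^2$ shows that $\ln\|u_x\|_2\ge c\sqrt G$ for large $G$. Finally, $F_{n,m}\ge\|u_x\|_2$ for $n\ge1$.\qed

\end{document}
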